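\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{String nets, mapping class groups\\ and Morita classes of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

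\begin{document}
\maketitle

\begin{abstract}
Romaidis and Runkel proved that if the mapping class group representations of a modular fusion category are irreducible in every genus, then each simple non-degenerate algebra in it is Morita-equivalent to the tensor unit. We give a short proof. An algebra defines an invariant linear form on string nets, and one evaluation of this form on disjoint curves produces the Morita equivalence. A second evaluation lowers the known bound on the genus.
\end{abstract}

\section{Introduction}

Fix a modular fusion category $\C$ over an algebraically closed field $\kk$ of characteristic zero. For each genus $g$, the Reshetikhin--Turaev construction \cite{Tu} gives a projective representation $V_g$ of the mapping class group $\Mod_g$ of the closed oriented surface $\Sigma_g$. With $I$ a set of representatives of the simple objects, its underlying vector space is
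\[
V_g=\C(\unit,L^{\otimes g})\,,\qquad L=\bigoplus_{i\in I} i\otimes i^*\,.
\]

These representations constrain the algebras in $\C$. An algebra is \emph{simple} if it is non-zero and has no proper non-zero sub-bimodule. It is \emph{non-degenerate} if the trace of its multiplication defines a non-degenerate pairing (Section~\ref{sec:modules}). A \emph{Morita equivalence} between two algebras is a pair of mutually inverse bimodules. We give a new proof of the main theorem of Romaidis and Runkel \cite{RR} (see Theorem~\ref{thm:main}):

\begin{theorem}\label{thm:intro}
Suppose that $V_g$ is irreducible for every $g\ge0$. Then each simple non-degenerate algebra in $\C$ is Morita-equivalent to $\unit$.
\end{theorem}

Let $N\ge 0$ be minimal such that $L^{\otimes N}$ contains every simple object that occurs in some tensor power of $L$. It is observed in \cite{RR} that irreducibility in the range $1\le g\le 3N+2$ suffices. The method used here needs less (see Theorem~\ref{thm:bound}):

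\begin{theorem}
The conclusion of Theorem~\ref{thm:intro} holds as soon as $V_g$ is irreducible for a single $g\ge 2N+1$.
\end{theorem}

The idea of attaching mapping class group invariants to an algebra $A$ and applying Schur's lemma goes back to Andersen and Fjelstad \cite{AF}, who determined in this way the object underlying the full centre of $A$. The proof in \cite{RR} goes on to determine its multiplication. It normalises structure constants in several stages, reduces them to a 2-cocycle on the universal grading group, and concludes with the theorem of Kong and Runkel \cite{KR} that the full centre determines the Morita class.

We keep Schur's lemma and replace the rest. Full centres, structure constants, gradings and cohomology do not appear. Instead we look for a simple $A$-module $a$ for which
\[
\nu(a)=\sum_{i\in I\setminus\{\unit\}}\dim\mathrm{Hom}_A(i\otimes a,a)
\]
vanishes, since such a module gives the Morita equivalence directly. The invariant attached to $A$, evaluated on $g$ disjoint curves, yields the sum $\sum_a(\dim a)^{2-2g}\,p(\nu(a))$ for a polynomial $p$ of degree $g$ that we are free to choose. Taking $p$ to vanish at $1,\dots,g$ isolates the modules we want.

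\begin{remark}
Two ideas come from elsewhere.
\begin{enumerate}
\item The state sum in Section~\ref{sec:statesum} is a form of the partition function, with defect lines, of the two-dimensional topological field theory associated with a module category. See \cite{DKR,HLS} for such theories and \cite{FS} for related evaluations of graphs. We claim no novelty for the construction, but prove what we need about it.
\item Dymarsky and Shapere \cite{DS} and Barbar \cite{Ba} argue that, for unitary categories, the invariants of inequivalent Lagrangian algebras become orthogonal as $g\to\infty$. This points to Theorem~\ref{thm:intro} in the unitary case. The mechanism in \cite{Ba} is that invertible objects dominate sums of the form $\sum_a(\dim a)^{2-2g}$, which can fail without unitarity. The polynomial $p$ takes the place of this limit.
\end{enumerate}
\end{remark}

The proof has three ingredients. The first is the known description of $\End(V_g)$ by string nets (Section~\ref{sec:SN}). This is the only substantial result we import for Theorem~\ref{thm:intro}, and it involves no algebras. The other two are an elementary criterion for Morita triviality (Section~\ref{sec:modules}) and the state sum (Section~\ref{sec:statesum}). They are combined in Section~\ref{sec:main}. No result of \cite{RR} is used.

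\subsubsection*{Conventions}

We follow \cite{EGNO} for tensor categories, take $\C$ to be strictly pivotal, and assume $\unit\in I$. The duality morphisms we use are $\coev_X:\unit\to X\otimes X^*$ and $\ev_X:X\otimes X^*\to\unit$. The spherical trace of $\C$ is $\tr$, and $d_X=\tr(\id_X)$. Recall that $d_i\neq0$ for $i\in I$.

The matrix of $(X\oplus X^*)\otimes-$ on the Grothendieck ring $\Gr(\C)$ is integral and symmetric, and has $2d_X$ as an eigenvalue. So all dimensions lie in a totally real number field $E\subset\kk$. We fix an embedding $E\subset\mathbb R$, to which all inequalities refer. Dimensions are allowed to be negative.

\section{Mapping class group action on string nets}\label{sec:SN}

This section recalls the string-net space of $\Sigma_g$ from \cite[Sec.\,2--3]{Ki} and its relation to $V_g$.

A \emph{labelled graph} is a finite graph $\Gamma$ embedded in $\Sigma_g$ with the following labels. Each oriented edge carries an object of $\C$, which is dualised when the orientation is reversed. Each vertex $v$ carries a morphism $\varphi_v\in\C(\unit,X_1\otimes\dots\otimes X_n)$, where $X_1,\dots,X_n$ label the outgoing half-edges in clockwise order. A change of the first half-edge rotates $\varphi_v$ by the pivotal structure. A closed curve is regarded as having one bivalent vertex labelled by $\coev$.

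If $D\subset\Sigma_g$ is a disc whose boundary is transverse to $\Gamma$, the graphical calculus evaluates $\Gamma\cap D$ to a morphism $\langle\Gamma\rangle_D$. The \emph{string-net space} $\SN_g$ is the span of all labelled graphs, modulo the relations
\begin{equation}\label{eq:null}
\sum_k c_k\Gamma_k=0\quad\text{if the $\Gamma_k$ agree outside a disc $D$ and}\quad\sum_k c_k\langle\Gamma_k\rangle_D=0\,.
\end{equation}
The group $\Mod_g$ acts on $\SN_g$ by moving graphs, and on $\End(V_g)$ by conjugation.

\begin{theorem}\label{thm:SN}
The $\Mod_g$-representations $\SN_g$ and $\End(V_g)$ are isomorphic.
\end{theorem}

This combines three known statements. For any spherical fusion category, $\SN_g$ is equivariantly isomorphic to the Reshetikhin--Turaev space of the Drinfeld centre; see \cite{Ki,Bt} together with \cite[Ch.\,17]{TV}, or \cite[Thm.\,7.1]{MSWY} for a direct proof. The centre of a modular category $\C$ is $\C\boxtimes\C^{\mathrm{rev}}$ \cite{Mu}. Finally, the space assigned by $\C\boxtimes\C^{\mathrm{rev}}$ to $\Sigma_g$ is $V_g\otimes V_g^*$, again equivariantly \cite[Lem.\,VII.4.3.1]{Tu}.

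\begin{corollary}\label{cor:schur}
If $V_g$ is irreducible, the $\Mod_g$-invariant linear forms on $\SN_g$ form a one-dimensional space.
\end{corollary}

\begin{proof}
The trace pairing identifies invariant forms on $\End(V_g)$ with operators commuting with the action on $V_g$. By Schur's lemma these are the scalars.
\end{proof}

\section{Modules over non-degenerate algebras}\label{sec:modules}

Here we collect the facts about modules that we need, and state the criterion for Morita triviality.

Let $(A,\mu,\eta)$ be a non-zero algebra in $\C$, and let $\varepsilon:A\to\unit$ be the partial trace of $\mu$. Non-degeneracy of $A$ means that the pairing $\varepsilon\circ\mu$ is non-degenerate, and we assume this from now on. Then $A$ is a symmetric Frobenius algebra with counit $\varepsilon$, whose coproduct satisfies $\mu\circ\Delta=\id_A$ \cite[Lem.\,2.3]{KR}.

In particular $A$ is separable, so the category $\M$ of right $A$-modules is semisimple \cite[Prop.\,7.8.30]{EGNO}. It is a left $\C$-module category with finitely many simple objects, and we choose a set $J$ of representatives. For $A=\unit$ we have $\M=\C$ and $J=I$. Traces and dimensions in $\M$ are always taken in $\C$. The following standard fact is proved in Appendix~\ref{app}.

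\begin{lemma}\label{lem:dim}
$d_a\ne0$ for all $a\in J$.
\end{lemma}

Hence, for $m\in\M$ and $b\in J$, the pairing $(p,q)\mapsto\tr(p\circ q)$ between $\M(m,b)$ and $\M(b,m)$ is non-degenerate. Dual bases satisfy $p_{b,\alpha}\circ q_{b,\beta}=\delta_{\alpha\beta}\,d_b^{-1}\id_b$, and therefore
\begin{equation}\label{eq:complete}
\sum_{b\in J}d_b\sum_\alpha q_{b,\alpha}\circ p_{b,\alpha}=\id_m\,.
\end{equation}

Put $K=\bigoplus_{i\in I\setminus\{\unit\}}i$, so that $\nu(a)=\dim\M(K\otimes a,a)$. The next lemma is a special case of Ostrik's description of module categories \cite{Os}.

\begin{lemma}\label{lem:criterion}
If $A$ is simple and $\nu(a)=0$ for some $a\in J$, then $A$ is Morita-equivalent to $\unit$.
\end{lemma}

\begin{proof}
For $i,j\in I$, the hypothesis gives
\[
\dim\M(i\otimes a,j\otimes a)=\dim\M(j^*\otimes i\otimes a,a)=\delta_{ij}\,.
\]
So the module functor $\C\to\M$, $X\mapsto X\otimes a$, is fully faithful. Its essential image $\M_0$ is closed under submodules, quotients and the action of $\C$.

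Let $A_0$ be the largest right submodule of $A$ lying in $\M_0$. It is non-zero, because the action $a\otimes A\to a$ gives a non-zero module map $A\to a^*\otimes a$. The map $\mu:A\otimes A_0\to A$ is a module map with source in $\M_0$, so its image lies in $A_0$. Thus $A_0$ is a sub-bimodule, and $A_0=A$. Every module $m$ is a quotient of $m\otimes A$, so $\M_0=\M$.

We have obtained an equivalence of module categories $\C\simeq\M$. It and its inverse are given by tensoring with bimodules \cite[Prop.\,7.11.1]{EGNO}, and these form a Morita equivalence.
\end{proof}

\section{Invariant state sums}\label{sec:statesum}

We now attach to $A$ an invariant linear form $\tau_A$ on $\SN_g$.

The \emph{faces} of a labelled graph $\Gamma$ are the components of $\Sigma_g\setminus\Gamma$; they need not be discs. A \emph{colouring} $c$ assigns an element of $J$ to each face. Fix a colouring. To an oriented edge $e$ labelled $X$, with colour $a$ on its left and $b$ on its right, associate the space
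\[
H_e=\M(X\otimes b,a)\,.
\]
For the reversed edge this gives $H_{\bar e}=\M(X^*\otimes a,b)$.

Let $v$ be a vertex with outgoing half-edges $e_1,\dots,e_n$. Write $a_k$ for the colour to the right of $e_k$, and $a_0=a_n$. For $f_k\in H_{e_k}=\M(X_k\otimes a_k,a_{k-1})$ set
\begin{equation}\label{eq:wheel}
W_v(f_1,\dots,f_n)=\tr\bigl(f_1\circ(\id\otimes f_2)\circ\dots\circ(\id\otimes f_n)\circ(\varphi_v\otimes\id_{a_n})\bigr)\,.
\end{equation}
For an isolated vertex in a face of colour $a$ this reads $\varphi_v\,d_a$. Closing the trace on the left turns \eqref{eq:wheel} into the wheel in Figure~\ref{fig}. By isotopy invariance of the graphical calculus, $W_v$ does not depend on which half-edge comes first.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node[draw,circle,inner sep=2pt] (v) at (0,0) {$\varphi_v$};
\draw[very thick] (0,0) circle (1.6);
\foreach \k/\t/\s in {1/150/170,2/30/50,3/270/290}{
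  \draw[->] (v) -- (\t:1.5);
  \fill (\t:1.6) circle (2.5pt);
  \node at (\t:2.0) {$f_\k$};
  \node at (\s:1.0) {$X_\k$};}
\node at (90:1.9) {$a_1$};
\node at (330:1.95) {$a_2$};
\node at (210:2.35) {$a_0=a_3$};
\end{tikzpicture}
\caption{The weight of a trivalent vertex. The rim is oriented counterclockwise.}
\label{fig}
\end{figure}

The weight of a bivalent vertex labelled $\coev_X$ is a pairing between $H_e$ and $H_{\bar e}$, namely
\[
\langle f,f'\rangle=\tr(f\circ\widehat{f'})\,,\qquad
\widehat{f'}=(\id_X\otimes f')\circ(\coev_X\otimes\id_a)\in\M(a,X\otimes b)\,.
\]
Rotating the wheel shows that $\langle f,f'\rangle=\langle f',f\rangle=\tr(f'\circ\widehat f\,)$. The pairing is non-degenerate because $f'\mapsto\widehat{f'}$ is bijective. Let $\kappa_e=\sum_\alpha f_\alpha\otimes f'_\alpha\in H_e\otimes H_{\bar e}$ be the sum over dual bases, and define
\begin{equation}\label{eq:statesum}
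\tau_A(\Gamma)=\sum_{c}\ \prod_{\text{faces }F}d_{c(F)}^{\,\chi(F)}\cdot
\Bigl(\bigotimes_{v}W_v\Bigr)\Bigl(\bigotimes_{e}\kappa_e\Bigr)\,.
\end{equation}
Here $\chi$ is the Euler characteristic and $e$ runs over unoriented edges.

\begin{proposition}\label{prop:invariant}
$\tau_A$ defines a $\Mod_g$-invariant linear form on $\SN_g$.
\end{proposition}

\begin{proof}
The number $\tau_A(\Gamma)$ is linear in each vertex label, and is unchanged when $\Gamma$ is moved by an orientation-preserving homeomorphism. It remains to check the relations \eqref{eq:null}. We first show that $\tau_A$ is unchanged by four moves, all of which preserve the evaluation in a disc.

\medskip\noindent
(1) \emph{Adding a trivial vertex.} A bivalent vertex labelled $\coev$ contracts two copies of $\kappa_e$ to one. An isolated vertex labelled $\id_\unit$, in a face of colour $a$, contributes $d_a$ and lowers the Euler characteristic of the face by one.

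\medskip\noindent
(2) \emph{Joining two vertices by a new edge $e$ labelled $\unit$.} If the two sides of $e$ have different colours, then $H_e=0$. The remaining colourings correspond to those of the old graph. If both sides have colour $a$, then $\kappa_e=d_a^{-1}\,\id_a\otimes\id_a$. The factor $d_a^{-1}$ is cancelled because cutting a face along an arc raises the total Euler characteristic by one.

\medskip\noindent
(3) \emph{Contracting an edge $e$ from $v$ to $w\ne v$.} The faces are unchanged up to homeomorphism. Let $X,a,b$ be as in the definition of $H_e$, and write $\varphi_v\in\C(\unit,U\otimes X)$ and $\varphi_w\in\C(\unit,X^*\otimes U')$. With their other arguments fixed, the two weights are
\[
W_v(f)=\tr\bigl(P\circ(\id_U\otimes f)\circ(\varphi_v\otimes\id_b)\bigr)\,,\quad
W_w(f')=\tr\bigl(f'\circ(\id_{X^*}\otimes Q)\circ(\varphi_w\otimes\id_b)\bigr)\,,
\]
where $P:U\otimes a\to b$ and $Q:U'\otimes b\to a$ are the composites of those other arguments. The zig-zag identity gives $W_w(f')=\langle f',f_0\rangle$ for $f_0=(\ev_X\otimes Q)\circ(\id_X\otimes\varphi_w\otimes\id_b)\in H_e$. Hence
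\[
(W_v\otimes W_w)(\kappa_e)=W_v(f_0)=\tr\bigl(P\circ(\id_U\otimes Q)\circ(\varphi\otimes\id_b)\bigr)\,,
\]
where $\varphi=(\id_U\otimes\ev_X\otimes\id_{U'})\circ(\varphi_v\otimes\varphi_w)$. This is the weight of the merged vertex.

\medskip\noindent
(4) \emph{Removing a loop $e$ at $v$ that bounds an empty disc.} Orient $e$ so that the disc, of colour $b$, is on its right, and write $\varphi_v\in\C(\unit,U\otimes X\otimes X^*)$. The disc contributes $d_b$, and the other faces are unchanged up to homeomorphism. The arguments $f\in H_e$ and $f'\in H_{\bar e}$ enter $W_v$ only through $f\circ(\id_X\otimes f')$. Since $f=(\ev_X\otimes\id_a)\circ(\id_X\otimes\widehat f\,)$, equation \eqref{eq:complete} for $m=X^*\otimes a$ gives
\[
\sum_{b}d_b\sum_\alpha f_\alpha\circ(\id_X\otimes f'_\alpha)
=(\ev_X\otimes\id_a)\circ\Bigl(\id_X\otimes\sum_b d_b\sum_\alpha\widehat{f_\alpha}\circ f'_\alpha\Bigr)
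=\ev_X\otimes\id_a\,.
\]
What remains is the weight of the loopless vertex labelled $(\id_U\otimes\ev_X)\circ\varphi_v$.

\medskip
Now let $D$ be a disc with boundary transverse to $\Gamma$. By (1) and (2), make $\Gamma\cap D$ connected, with at least one vertex. By (3), contract a spanning tree of its vertices. By (4), remove the loops in $D$, innermost first. This leaves a single vertex joined to $\partial D$, and its label is $\langle\Gamma\rangle_D$. So when $\Gamma$ is fixed outside $D$, the number $\tau_A(\Gamma)$ is a linear function of $\langle\Gamma\rangle_D$, as \eqref{eq:null} requires.
\end{proof}

We will only evaluate $\tau_A$ on unions $\Gamma$ of disjoint oriented simple closed curves $\gamma$, with labels $X_\gamma$. Each curve has one edge and one vertex, and contributes $\sum_\alpha\langle f_\alpha,f'_\alpha\rangle=\dim H_e$. If $l_\gamma$ and $r_\gamma$ are the faces to its left and right, then
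\begin{equation}\label{eq:curves}
\tau_A(\Gamma)=\sum_c\ \prod_F d_{c(F)}^{\,\chi(F)}\ \prod_\gamma\dim\M\bigl(X_\gamma\otimes c(r_\gamma),\,c(l_\gamma)\bigr)\,.
\end{equation}
Extending linearly, we allow curves to be labelled by elements of $\Gr(\C)\otimes\kk$.

\begin{corollary}\label{cor:kernel}
If $V_g$ is irreducible, then $\tau_A$ is a non-zero multiple of $\tau_\unit$ on $\SN_g$.
\end{corollary}

\begin{proof}
On the empty graph we have $\tau_A(\emptyset)=\sum_{a\in J}d_a^{2-2g}>0$, and likewise $\tau_\unit(\emptyset)>0$. So both invariant forms are non-zero, and Corollary~\ref{cor:schur} applies.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
If $V_g$ is irreducible for every $g\ge0$, then each simple non-degenerate algebra $A\in\C$ is Morita-equivalent to $\unit$.
\end{theorem}

\begin{proof}
Choose $g\ge1$ at least as large as all the integers $\nu(a)$, both for the simple modules of $A$ and for those of the algebra $\unit$. Take disjoint curves $\gamma_1,\dots,\gamma_g$ on $\Sigma_g$ with connected complement, and label $\gamma_m$ by $m[\unit]-[K]$. The resulting string net $\Gamma$ has one face, of Euler characteristic $2-2g$. So \eqref{eq:curves} gives
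\begin{equation}\label{eq:key}
\tau_A(\Gamma)=\sum_{a\in J}d_a^{2-2g}\prod_{m=1}^g\bigl(m-\nu(a)\bigr)
=g!\sum_{a\in J,\ \nu(a)=0}d_a^{2-2g}\,.
\end{equation}
The same formula holds for the algebra $\unit$. In that case the last sum contains the term $a=\unit$, and all its terms are positive, so $\tau_\unit(\Gamma)\ne0$. By Corollary~\ref{cor:kernel}, $\tau_A(\Gamma)\ne0$. Hence some $a\in J$ has $\nu(a)=0$, and Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\begin{remark}
The braiding entered only through Theorem~\ref{thm:SN}. In any spherical fusion category over $\kk$, the same argument shows that a simple non-degenerate algebra $A$ is Morita-equivalent to $\unit$ if $\tau_A$ is proportional to $\tau_\unit$ in one sufficiently large genus.
\end{remark}

\subsection{The adjoint subring and a bound on the genus}

This subsection is not needed for Theorem~\ref{thm:main}. It replaces the string net in \eqref{eq:key} by one that fits on a surface of genus $2N+1$.

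Let $I_{\mathrm{ad}}\subset I$ consist of the simple objects occurring in tensor powers of $L$. They span the adjoint subring of $\Gr(\C)$, and by the definition of $N$ they all occur in $L^{\otimes N}$. Since $\C$ is modular, a simple object lies in $I_{\mathrm{ad}}$ if and only if its double braiding with every invertible object is trivial \cite[Cor.\,3.27]{DGNO}. Put
\[
u_A=\sum_{b\in J}d_b^{1-2N}\,[b]\ \in\ \Gr(\M)\otimes E\,.
\]

\begin{lemma}\label{lem:x}
There is $x\in\Gr(\C)\otimes E$ of dimension $1$ such that $x\cdot u_\unit$ is a linear combination of invertible objects.
\end{lemma}

\begin{proof}
The conditions on $x$ are linear equations over $E$, so it is enough to solve them over $\kk$. Let $s_{ij}$ be the trace of the double braiding on $i\otimes j$. The characters $\xi_j([i])=s_{ij}/d_j$ identify the algebra $\Gr(\C)\otimes\kk$ with $\kk^I$, and $\xi_\unit$ is the dimension. The relation $\sum_js_{ij}s_{jk}=d_L\,\delta_{i,k^*}$ \cite[Sec.\,8.13--8.14]{EGNO} gives
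\[
\dim\C(\unit,Y)=d_L^{-1}\sum_{b\in I}d_b^2\,\xi_b(Y)\,,\qquad\xi_b(L)=d_L/d_b^2\,.
\]
For $Y=z\otimes L^{\otimes N}$ with $z\in I$, this becomes
\[
\dim\C(\unit,z\otimes L^{\otimes N})=d_L^{N-1}\,d_z\,\xi_z(u_\unit)\,.
\]
Thus $\xi_z(u_\unit)\ne0$ for all $z\in I_{\mathrm{ad}}$.

Now let $w=\sum_b d_b[b]$, summed over the invertible $b\in I$. For such $b$ we have $d_b^2=1$, and the double braiding on $b\otimes z$ is a scalar $\beta_z(b)$ that is multiplicative in $b$. So $\xi_z(w)=\sum_b\beta_z(b)$, which is non-zero exactly when $\beta_z$ is trivial, that is, when $z\in I_{\mathrm{ad}}$. Hence $w=x'\cdot u_\unit$ for some $x'\in\Gr(\C)\otimes\kk$. As $\xi_\unit(w)\ne0$, we may take $x=x'/\xi_\unit(x')$.
\end{proof}

\begin{theorem}\label{thm:bound}
If $V_g$ is irreducible for some $g\ge2N+1$, then each simple non-degenerate algebra $A\in\C$ is Morita-equivalent to $\unit$.
\end{theorem}

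\begin{proof}
Choose two curves that cut off disjoint subsurfaces of genus $N$, each with one boundary component. Orient the curves so that these subsurfaces lie on their right, and label both by $x$. The rest of $\Sigma_g$ has genus $g-2N\ge1$, so it contains a curve that does not separate it. Label this third curve by $K$.

The resulting string net $\Gamma$ has three faces, of Euler characteristics $1-2N$, $1-2N$ and $4N-2g$. Write $x\cdot u_A=\sum_ay_a[a]$ with $y_a\in E$. Summing \eqref{eq:curves} over the colours of the first two faces gives
\[
\tau_A(\Gamma)=\sum_{a\in J}d_a^{4N-2g}\,y_a^2\,\nu(a)\,.
\]
For the algebra $\unit$ this vanishes by Lemma~\ref{lem:x}, because $\nu(a)=0$ for invertible $a$. By Corollary~\ref{cor:kernel} it vanishes for $A$ as well. All terms are non-negative, so $\nu(a)=0$ whenever $y_a\ne0$. Some $y_a$ is non-zero, since $x$ has dimension $1$ and hence $\sum_ay_ad_a=\sum_bd_b^{2-2N}>0$. Now apply Lemma~\ref{lem:criterion}.
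\end{proof}

\appendix
\section{Dimension of a simple module}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
Let $\rho:a\otimes A\to a$ be the action, and put $\sigma=(\rho\otimes\id_A)\circ(\id_a\otimes(\Delta\circ\eta))$. The Frobenius relations give
\[
\sigma\circ\rho=(\rho\otimes\id_A)\circ(\id_a\otimes\Delta)=(\id_a\otimes\mu)\circ(\sigma\otimes\id_A)\,,
\]
so $\sigma:a\to a\otimes A$ is a module map. Let $f\in\C(a,a)$ be a projector onto a simple summand $i$ of the object $a\in\C$. Then $\rho\circ(f\otimes\id_A)\circ\sigma$ is a module endomorphism of $a$, and so equals $\lambda\,\id_a$ for a scalar $\lambda$. By cyclicity of the trace,
\[
\lambda\,d_a=\tr\bigl((f\otimes\id_A)\circ\sigma\circ\rho\bigr)\,.
\]
Take the partial trace over $A$ first. Since $A$ is symmetric Frobenius, it can be computed with $\Delta\circ\eta$ and $\varepsilon\circ\mu$ in place of $\coev_A$ and $\ev_A$. The partial trace of $\Delta$ is therefore
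\[
(\id_A\otimes(\varepsilon\circ\mu))\circ(\Delta\otimes\id_A)\circ\Delta\circ\eta=\mu\circ\Delta\circ\eta=\eta\,,
\]
and that of $\sigma\circ\rho$ is $\rho\circ(\id_a\otimes\eta)=\id_a$. Thus $\lambda\,d_a=\tr(f)=d_i\ne0$.
\end{proof}

\end{document}
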